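\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\title{\large\textbf{Mass confinement and convergence to equilibrium for the
three-dimensional degenerate Keller--Segel system with chemical degradation}}
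\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the parabolic-elliptic Keller--Segel system in $\R^3$ with
diffusion exponent $m>2$ and a degrading chemical. The attraction is
singular at short range and exponentially weak at long range. For every
bounded, compactly supported initial density, we prove that the second
moment stays bounded and that the solution converges to the unique steady
state with the same mass and center of mass. No symmetry, smallness, or
energy condition is imposed. The restriction $m>2$ cannot be dropped.
\par\smallskip\noindent
\textbf{Keywords:} Keller--Segel system, aggregation-diffusion equation,
Bessel kernel, mass confinement, convergence to equilibrium.
\par\smallskip\noindent
\textbf{AMS Subject Classification (2020):} 35B40, 35K65, 35Q92, 92C17.
\end{abstract}

\tableofcontents

\section{Introduction}

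\subsection{From Newtonian attraction to the Bessel kernel}

The degenerate Keller--Segel system with chemical degradation is
\begin{equation}\label{eq:KS}
\begin{cases}
\partial_t\rho=\Delta\rho^m-\nabla\cdot(\rho\nabla U),\\
-\Delta U+U=\rho,
\end{cases}
\qquad x\in\R^3,\quad t>0.
\end{equation}
Here $\rho$ is a density of cells and $U$ is the concentration of the
chemical that they emit \cite{KS}. For $m\ne2$, any positive sensitivity
and degradation rate can be scaled to one. The problem is to decide whether
the whole population eventually gathers into one stationary aggregate.

Solving the second equation gives
\[
U=K*\rho,\qquad K(x)=\frac{e^{-|x|}}{4\pi|x|},
\]
so \eqref{eq:KS} is an aggregation-diffusion equation with the Bessel
kernel. Sugiyama \cite{Sug} and Bedrossian--Rodr\'iguez--Bertozzi \cite{BRB}
developed its Cauchy theory: for $m>4/3$, solutions are global and bounded.
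For $m\le4/3$, Luckhaus--Sugiyama \cite{LS} showed that small solutions
decay and approach a Barenblatt profile.

The steady states are well understood. For $m>2$, the free energy has a
minimizer of every mass \cite{Bed}. Carrillo--Hittmeir--Volzone--Yao
\cite{CHVY} proved by continuous Steiner symmetrization that bounded steady
states are radially decreasing. Delgadino--Yan--Yao \cite{DYY} proved that,
for $m\ge2$, the mass determines the steady state up to a translation.

Much less is known about the dynamics, because mass might escape to
infinity. For the Newtonian kernel, Kim--Yao \cite{KY} proved convergence
of radial solutions, and general solutions in the plane were treated in
\cite{CHVY} by means of an identity special to the logarithmic kernel.
The lack of a confinement estimate is named there as the obstacle in
dimensions $d\ge3$. Carrillo--Craig--Yao \cite[Section 2.3.3]{CCY} pose the
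open problem of determining which kernels lead to convergence and which to
spreading. For weak attraction, Shu obtained convergence in one dimension
\cite{Shu1} and tightness of radial solutions in two dimensions
\cite{Shu2}, under conditions on the kernel, the exponent, and the data.
We know of no earlier convergence theorem for \eqref{eq:KS} with general
three-dimensional data.

Two features of $K$ make confinement difficult. Its tail is so weak that a
large aggregate cannot hold a distant small one against any algebraically
small error. Its singularity allows a small aggregate to be dense, with an
internal pressure much larger than the attraction exerted by its neighbors.
Aggregates of all masses must therefore be controlled at once.

\subsection{The problem and the main results}

We assume throughout that
\begin{equation}\label{eq:data}
m>2,\qquad 0\le\rho_0\in L^\infty(\R^3)\text{ has compact support},
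\qquad M=\int\rho_0>0.
\end{equation}
The solution $\rho$ is the bounded weak solution with initial value
$\rho_0$, described in Proposition \ref{prop:cauchy}.

\begin{definition}
A \emph{steady state} is a nonzero function $0\le\bar\rho\in L^1\cap L^\infty$
with $\nabla\bar\rho^{\,m}=\bar\rho\,\nabla(K*\bar\rho)$ in distributions.
\end{definition}

\begin{theorem}\label{thm:confine}
Under \eqref{eq:data},
\[
\sup_{t\ge0}\int_{\R^3}|x|^2\rho(x,t)\,dx<\infty.
\]
\end{theorem}

\begin{theorem}\label{thm:converge}
Under \eqref{eq:data}, let $\rho_\infty$ be the unique steady state with
the same mass and center of mass as $\rho_0$. Then
\[
\lim_{t\to\infty}\|\rho(\cdot,t)-\rho_\infty\|_{L^q(\R^3)}=0
\qquad(1\le q\le\infty).
\]
\end{theorem}

\begin{remark}
In the range $m>4/3$ of global existence, Theorem \ref{thm:converge}
holds for all masses exactly when $m>2$. Indeed, a radially decreasing
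steady state of mass $M$ satisfies
\[
\frac m{m-1}\|\bar\rho\|_\infty^{m-1}\le\|K*\bar\rho\|_\infty
\le\min\bigl\{\|\bar\rho\|_\infty,\ CM^{2/3}\|\bar\rho\|_\infty^{1/3}\bigr\}.
\]
So there is no steady state for $m=2$, and none of small mass for
$4/3<m<2$. Our argument gives no rate of convergence, and we do not treat
data with unbounded support or dimensions above three.
\end{remark}

The proof combines two functionals. The first is a second moment from which
the internal inertia of each cluster has been removed. Its derivative is
controlled by the attraction between clusters, with a favorable sign, and by
the dissipation multiplied by $\mu^{-\theta_0}$. Here $\mu(x)$ is the mass
near $x$, and $\theta_0$ is any number slightly above $1/(m-1)$. The second
is the free energy with weight $\mu^{-\theta}$. Its error terms are smaller
than the same attraction if $\theta<m/(3m-4)$. The two estimates close because
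\begin{equation}\label{eq:window}
\frac m{3m-4}-\frac1{m-1}=\frac{(m-2)^2}{(3m-4)(m-1)}>0.
\end{equation}

The first estimate compares intervals of superlevel sets on parallel lines.
The sign in this comparison is the one behind continuous Steiner
symmetrization \cite{Brock,CHVY}. The midpoint form that we use, and the
bound for long intervals by averaging over directions, appear in the work on
the Lane--Emden conjecture of OpenAI \cite{OpenAI}, Mei--Wei \cite{MW}, and
Li--Lu--Zhang \cite[Lemmas 3.4 and 3.6]{LLZ}. We need quantitative versions
and prove them below. Our clusters are the cells of a centroidal power
diagram, as in the location problems of Bourne--Roper \cite{BR}.

Section \ref{sec:prelim} collects the facts about solutions and steady
states. Section \ref{sec:virial} proves the estimate for the clustered
second moment, and Section \ref{sec:energy} the weighted energy estimate.
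Section \ref{sec:end} proves Theorems \ref{thm:confine} and \ref{thm:converge}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation and exponents}

We write $\rho(A)=\int_A\rho\,dx$ and omit the time variable when it is
fixed. The pressure and the velocity are
\[
p=\frac m{m-1}\rho^{m-1},\qquad v=\nabla U-\nabla p,
\]
so that $\partial_t\rho+\nabla\cdot(\rho v)=0$. We have
\[
\nabla K(x)=-g(|x|)\,x,\qquad g(r)=\frac{(1+r)e^{-r}}{4\pi r^3},
\]
and $g$ is decreasing. Fix a smooth radial function $0<\eta\le1$ with
\[
\eta=1\text{ on }B(0,10),\qquad \eta\asymp e^{-|x|},\qquad
|\nabla\eta|+|\nabla^2\eta|\le C\eta.
\]
Then $\eta\le C|x|^2g(|x|)$ everywhere, and $|\nabla K|\le C\eta$ for
$|x|\ge1$. Define the local mass and its outer part by
\[
\mu=\eta*\rho,\qquad
\nu(x)=\int_{|x-x'|\ge1}\eta(x-x')\rho(x')\,dx'.
\]
Thus $0<\mu\le M$, $\nu\le\mu$, and
\begin{equation}\label{eq:harnack}
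\mu(y)\ge c\,\eta(x-y)\,\mu(x)\qquad(x,y\in\R^3).
\end{equation}

Put $a=(m-2)/(3m-4)$, so that $1/a=3+2/(m-2)$ and $1-2a=m/(3m-4)<1$.
At $\gamma=1/a$ one has $(\gamma-3)/(\gamma-1)=1/(m-1)$. By
\eqref{eq:window} we can therefore fix $\gamma>1/a$ and $\theta$ with
\begin{equation}\label{eq:exponents}
\theta_0:=\frac{\gamma-3}{\gamma-1}<\theta<1-2a,
\qquad \kappa:=(\gamma-3)(m-2)-2>0.
\end{equation}
Four small constants $\eps,\delta,s_0,\mu_0$ will be chosen in this order.
Unless stated otherwise, $c$ and $C$ may depend on $m,\gamma,\theta,\eps,\delta$,
on $M$, and on $\sup\rho$, but not on $s_0$, $\mu_0$, or time.

\subsection{Solutions and their energy}

The free energy is
\[
E=\int\Bigl(\frac{\rho^m}{m-1}-\frac12\rho U\Bigr)\,dx.
\]

\begin{proposition}\label{prop:cauchy}
Under \eqref{eq:data}, there is a unique global bounded weak solution with
$\rho^m\in L^2_{\rm loc}([0,\infty);H^1)$. It conserves mass and center of
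mass and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho$ is bounded on $\R^3\times[0,\infty)$ and uniformly H\"older
continuous on $\R^3\times[1,\infty)$.
\item Its support is bounded on bounded time intervals.
\item $p\in L^2_{\rm loc}([0,\infty);H^1)$, and
$\frac{dE}{dt}=-\int\rho|v|^2$. In particular,
$\int_0^\infty\!\int\rho|v|^2<\infty$.
\end{enumerate}
\end{proposition}

These facts are standard. Existence, uniqueness, and the uniform bound are
in \cite{Sug,BRB}. They make $\nabla U$ and $\Delta U=U-\rho$ bounded.
Bounded solutions of the porous medium equation with a bounded drift are
uniformly H\"older continuous \cite[Theorem 4.1]{KZ}, which gives (i).
For (ii), compare $p$ with the planar supersolutions
$\alpha(t)(\beta(t)-x\cdot e)_+$, where $|e|=1$,
$\alpha'=(m-1)\|\Delta U\|_\infty\alpha$, and
$\beta'=\alpha+\|\nabla U\|_\infty$. Testing the equation with
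$(\rho^m+\tau)^{(m-2)/m}-\tau^{(m-2)/m}$ and letting $\tau\downarrow0$ bounds
$\nabla p$ in $L^2$ on bounded time intervals. The chain rule of
Alt--Luckhaus \cite{AL} then gives, for every locally Lipschitz $\zeta(x,t)$,
\begin{equation}\label{eq:chain}
\frac d{dt}\int\zeta\frac{\rho^m}{m-1}
=\int\partial_t\zeta\,\frac{\rho^m}{m-1}+\int\rho v\cdot\nabla(\zeta p).
\end{equation}
The choice $\zeta=1$ yields (iii), since $E$ is bounded below along the solution.

\subsection{Steady states and limits at large times}

By \cite[Theorem 2.2]{CHVY}, every steady state is continuous and radially
nonincreasing about some point. By \cite[Theorem 1.1]{DYY}, two steady states
of equal mass are translates of each other. We also need to know that a
steady state of small mass has small support.

\begin{lemma}\label{lem:radius}
The support of a steady state $\bar\rho$ of mass $\bar M\le M$ is a ball
whose radius $\varrho$ satisfies $\varrho^\gamma\le C_0\bar M$, where
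$C_0=C_0(m,\gamma,M)$.
\end{lemma}
\begin{proof}
Center $\bar\rho$ at the origin. The function $\bar p-\bar U$ is constant on
$\{\bar\rho>0\}$. If this set were $\R^3$, the constant would be zero.
Monotonicity gives $\bar U(x)\ge c\bar\rho(x)$ for $|x|\ge1$, so we would
have $\bar\rho^{\,m-2}\ge c$ there. This contradicts integrability. Hence
$\varrho<\infty$.

Take $|x|=\varrho/2$ and write $A_h=\{\bar\rho>h\}$. Then
\[
\bar p(x)=\bar U(x)-\bar U(2x)
=\int_0^\infty\!\!\int_0^\infty rg(r)
\bigl(|B(x,r)\cap A_h|-|B(2x,r)\cap A_h|\bigr)\,dr\,dh,
\]
and the integrand is nonnegative. If $h<\bar\rho(x)$, the ball $A_h$ has
radius between $\varrho/2$ and $\varrho$. For $r\le\varrho/4$, the difference
of volumes is then at least $|B(0,r)|/8$. Indeed, if $A_h$ has radius at most
$3\varrho/4$, the second volume vanishes and the first set contains a ball of
radius $r/2$. Otherwise the first volume is $|B(0,r)|$ and the second is at
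most half of it. Consequently
$\bar\rho(x)^{m-2}\ge c\min\{1,\varrho\}^2$, and
\[
\bar M\ge c\varrho^3\bar\rho(x)\ge c\varrho^3\min\{1,\varrho\}^{2/(m-2)}.
\]
This bounds $\varrho$ in terms of $M$. The claim follows because
$\gamma>3+2/(m-2)$.
\end{proof}

\begin{lemma}\label{lem:limits}
If $t_n\to\infty$ and $x_n\in\R^3$, a subsequence of $\rho(\cdot+x_n,t_n)$
converges locally uniformly, either to zero or to a steady state of mass at
most $M$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:cauchy}(i), a subsequence of
$\rho_n=\rho(\cdot+x_n,\cdot+t_n)$ converges locally uniformly on
$\R^3\times[0,1]$ to some $\bar\rho$. Since $\nabla K\in L^1$, the gradients
$\nabla U_n$ also converge. By (iii), the flux
$\rho_n\nabla U_n-\nabla\rho_n^m$ tends to zero in $L^2$. Hence $\bar\rho$ is
independent of time and satisfies the steady equation.
\end{proof}

\section{A virial estimate for clusters}\label{sec:virial}

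\subsection{The clustered second moment}

For a finite or countable family of balls $B_i=B(y_i,r_i)$, put
\[
\varphi(x)=\sup_i\bigl(r_i^2-|x-y_i|^2\bigr)_+,\qquad
H(x)=\tfrac12\bigl(|x|^2+\varphi(x)\bigr).
\]
The clustered second moment is the supremum over all such families,
\begin{equation}\label{eq:F}
\cF(\rho)=\sup\Bigl\{\int H\rho\,dx-\frac{\delta}{\gamma+2}\sum_ir_i^{\gamma+2}\Bigr\}.
\end{equation}
The empty family gives
\begin{equation}\label{eq:F-lower}
\cF(\rho)\ge\frac12\int|x|^2\rho\,dx.
\end{equation}
The \emph{cell} $C_i\subset B_i$ is the set where $r_i^2-|x-y_i|^2$ is
positive and strictly larger than the corresponding expression for every
other index. The \emph{local scale} is
\[
R(x)=\sup_i\bigl(r_i-\dist(x,B_i)\bigr)_+.
\]
It is $1$-Lipschitz, $R\ge r_i$ on $B_i$, and $\varphi\le R^2$.

\begin{lemma}\label{lem:cells}
Let $\rho\ge0$ be continuous, with compact support and mass $M$. The supremum
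in \eqref{eq:F} is attained. There are $C_1,c_1>0$, depending only on
$\gamma$, such that every optimal family satisfies the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho(C_i)=\delta r_i^\gamma$ and $\int_{C_i}(x-y_i)\rho\,dx=0$.
In particular, $r_i\le L:=\max\{1,(M/\delta)^{1/\gamma}\}$.
\item $\rho(B(x,s))\le C_1\delta s^\gamma$ whenever $s\ge R(x)$.
\item If $i\ne j$ and $r_i/2\le r_j\le r_i$, then $|y_i-y_j|\ge c_1r_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\int\varphi\rho\le M\sup r_i^2$, the sums $\sum r_i^{\gamma+2}$ are
bounded along a maximizing sequence. Delete the balls that miss the support
and order the radii decreasingly. Then the centers are bounded and
$r_i\le Ci^{-1/(\gamma+2)}$. Along a diagonal subsequence all centers and
radii converge, and $\varphi$ converges uniformly. Fatou's lemma shows that
the limiting family, with zero radii discarded, is optimal.

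An optimal family contains no ball twice. Ties between its members therefore
occur only on countably many planes and spheres. We may differentiate
\eqref{eq:F} in $r_i$ and $y_i$ under the integral, which gives (i).

For (ii), add the ball $B(x,3s)$ to the family. On $B(x,s)$ we have
$\varphi\le(2s)^2$, so $\varphi$ increases there by at least $4s^2$.
Optimality gives $2s^2\rho(B(x,s))\le\delta(3s)^{\gamma+2}/(\gamma+2)$.

For (iii), replace $B_i$ and $B_j$ by $B(y_i,r)$, where
$r^\gamma=r_i^\gamma+r_j^\gamma$. By (i), the functional increases by at least
\[
\delta\Bigl(\frac12-\frac1{\gamma+2}\Bigr)
\bigl(r^{\gamma+2}-r_i^{\gamma+2}-r_j^{\gamma+2}\bigr)
-\frac\delta2r_j^\gamma|y_i-y_j|^2.
\]
This number is nonpositive, and its first term is at least
$c(\gamma)\delta r_i^{\gamma+2}$.
\end{proof}

Since $\gamma>3$, part (ii) shows that $R(x)>0$ wherever $\rho(x)>0$.
At such a point the supremum defining $R(x)$ is attained, because $r_i\to0$.
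Almost everywhere,
\begin{equation}\label{eq:gradH}
\nabla H=y_i\text{ on }C_i,\qquad \nabla H=x\text{ outside the cells},
\qquad |\nabla H-x|\le R.
\end{equation}

\begin{lemma}\label{lem:envelope}
The function $t\mapsto\cF(\rho(t))$ is locally absolutely continuous on
$[1,\infty)$. For almost every $t$, and every family that is optimal at time $t$,
\[
\frac d{dt}\cF=\int\rho v\cdot\nabla H\,dx.
\]
\end{lemma}
\begin{proof}
We may restrict \eqref{eq:F} to families with $r_i\le L$, for which
$|\nabla H|\le|x|+L$. For each of them,
$\int H(\rho(t_2)-\rho(t_1))=\int_{t_1}^{t_2}\!\int\rho v\cdot\nabla H$.
Proposition \ref{prop:cauchy} then gives absolute continuity of the supremum.
Let $t$ be a point of differentiability of $\cF$ and a Lebesgue point of
$t\mapsto\rho v\in L^2(\R^3)$. The function of time associated with an
optimal family touches $\cF$ from below at $t$, so the derivatives agree.
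\end{proof}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:virial}
For a suitable $\delta>0$, there are $T\ge1$ and $\mu_1>0$ such that, for
almost every $t\ge T$,
\[
\frac d{dt}\cF\le-c\int_{\{\mu\le\mu_1\}}\rho\nu\,dx
+C\int\mu^{-\theta_0}\rho|v|^2\,dx.
\]
\end{proposition}

\subsection{Core points and exposed points}

Fix a time and an optimal family. Put $\eps=\min\{10^{-3},c_1/10\}$, and
require $C_1\delta M^{1/(\gamma-1)}\le1/2$. Define
\[
\Theta(x)=\int_{|x-x'|\ge\eps R(x)}|x-x'|^2g(|x-x'|)\rho(x')\,dx',
\qquad
\sigma(x)=\max\{R(x),\mu(x)^{1/(\gamma-1)}\}.
\]
The function $\Theta$ measures the attraction of $x$ by mass outside its
immediate neighborhood. Write $B_i'=B(y_i,r_i/10)$.

\begin{lemma}\label{lem:core}
There is $c_0>0$ with the following property. If $\rho(x)>0$ and
$\Theta(x)<c_0\sigma(x)^{\gamma-1}$, then for some $i$,
\[
|x-y_i|<4\eps r_i,\qquad \sigma(x)=R(x)=r_i,\qquad B_i'\subset C_i.
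\]
\end{lemma}
\begin{proof}
Write $R=R(x)$ and $\mu=\mu(x)$. If $R\le\mu^{1/(\gamma-1)}$, then
Lemma \ref{lem:cells}(ii) gives $\rho(B(x,R))\le\mu/2$. Hence
$\Theta(x)\ge c\mu=c\sigma(x)^{\gamma-1}$. For small $c_0$ this is excluded,
so $\sigma(x)=R$.

We claim that
\begin{equation}\label{eq:near}
r_j\ge R/2\ \text{ and }\ |x-y_j|\le3r_j
\quad\Longrightarrow\quad|x-y_j|<4\eps r_j.
\end{equation}
Otherwise, since $y_j$ is the barycenter of $C_j$,
\[
4\eps r_j\rho(C_j)\le\int_{C_j}|x'-x|\rho(x')\,dx'
\le2\eps r_j\rho(C_j)+4r_j\,\rho\bigl(C_j\setminus B(x,\eps R)\bigr).
\]
This gives $\Theta(x)\ge cr_j^{\gamma-1}\ge cR^{\gamma-1}$, which is again
excluded for small $c_0$.

Let $i$ attain the supremum defining $R(x)$. Then \eqref{eq:near} applies to
$i$, so $x\in B_i$ and $R=r_i$. Suppose $z\in B_i'\setminus C_i$. For some
$j\ne i$,
\[
r_j^2-|z-y_j|^2\ge r_i^2-|z-y_i|^2\ge0.99\,r_i^2.
\]
Thus $r_j\ge r_i/2$ and $z\in B_j$, and \eqref{eq:near} applies to $j$. It
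follows that $x\in B_j$, so $r_j\le R=r_i$ and $|y_i-y_j|<8\eps r_i$. This
contradicts Lemma \ref{lem:cells}(iii).
\end{proof}

We call a point as in Lemma \ref{lem:core} a \emph{core point} of $C_i$.
The other points of $\{\rho>0\}$ are \emph{exposed}. They satisfy
\begin{equation}\label{eq:exposed}
R(x)^{\gamma-1}\le\sigma(x)^{\gamma-1}\le C\Theta(x).
\end{equation}

\subsection{Chords and carriers}

Let $\E$ and $\Prob$ refer to a uniformly distributed direction
$e\in\mathbb S^2$. Polar coordinates give
\begin{equation}\label{eq:polar}
\E\int_{b\le|\tau|\le b'}\rho(x+\tau e)\,d\tau
\le\frac1{2\pi b^2}\,\rho\bigl(\{b\le|x'-x|\le b'\}\bigr).
\end{equation}
Let $h_s(x,e)$ be the largest $h$ such that $\rho\ge h$ on some segment of
length $s$ that contains $x$ and is parallel to $e$. Such a segment crosses
the shell $A(x,s)=\{s/4\le|x'-x|\le s/2\}$. Hence, with an absolute constant,
\begin{equation}\label{eq:long}
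\E\,h_s(x,\cdot)\le Cs^{-3}\rho(A(x,s)),\qquad
\Prob\bigl(h_s(x,\cdot)\ge s^{\gamma-3}\bigr)\le Cs^{-\gamma}\rho(A(x,s)).
\end{equation}
The definition of $\Theta$ gives
\begin{equation}\label{eq:shells}
\sum_{\substack{s\in2^{\mathbb Z}\\4\eps R(x)\le s\le L}}
s^{-1}\rho(A(x,s))\le C\Theta(x).
\end{equation}
The same bound holds for a single term with any $s\in[4\eps R(x),L]$.

Fix $e$. A \emph{chord} of height $h>0$ is a component of the intersection of
$\{\rho>h\}$ with a line parallel to $e$. Write $I(x,h)$ for the chord of
height $h$ through $x$. Given $s_0\in(0,1)$, a chord $I$ of height $h$ is
\emph{high} if
\[
h\ge\min\{|I|,s_0\}^{\gamma-3}.
\]
At large times, a high chord of length greater than $s_0$ is short compared
with the local scale.

\begin{lemma}\label{lem:late}
If $\delta$ is small enough, then for every $s_0\in(0,1)$ there is $T\ge1$
with the following property. For $t\ge T$ and every optimal family, each high
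chord $I$ satisfies
\[
|I|\le s_0\qquad\text{or}\qquad|I|\le\frac\eps{100}\inf_IR.
\]
\end{lemma}
\begin{proof}
Otherwise there are $t_n\to\infty$, high chords $I_n$, and $x_n\in I_n$ with
$|I_n|>s_0$ and $R_n(x_n)<100|I_n|/\eps$. On $I_n$ the density exceeds
$s_0^{\gamma-3}$. By Lemma \ref{lem:limits}, we may assume that
$\rho(\cdot+x_n,t_n)$ converges locally uniformly to a steady state
$\bar\rho$ with $\bar\rho(0)>0$. Let $\bar M$ be its mass and $\varrho$ the
radius of its support. For large $n$, the segment $I_n-x_n$ cannot meet the
boundary of this support, so $|I_n|\le2\varrho$. Apply
Lemma \ref{lem:cells}(ii) at $x_n$ with $s=200\varrho/\eps$ and pass to the
limit. By Lemma \ref{lem:radius},
\[
\bar M\le C_1\delta(200\varrho/\eps)^\gamma
\le C_0C_1\delta(200/\eps)^\gamma\bar M.
\]
This is impossible for small $\delta$, independently of $s_0$.
\end{proof}

From now on $t\ge T$. We will use Lemma \ref{lem:late} in this form:
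\begin{equation}\label{eq:high-long}
\begin{gathered}
\text{if a high chord $I$ contains $x$ and $|I|\ge s>\eps R(x)/100$,}\\
\text{then $|I|\le s_0$ and $h_s(x,e)\ge s^{\gamma-3}$.}
\end{gathered}
\end{equation}

Two chords on the same line are nested or disjoint. If $I(x,h)$ is high, so
is $I(x,h')$ for $h\le h'<\rho(x)$. Suppose that $x$ lies in a high chord,
and let $\hat\rho(x)>0$ be the infimum of the heights of such chords.
By continuity, $I(x,\hat\rho(x))$ is the increasing union of the chords
$I(x,h)$, $h>\hat\rho(x)$, and is itself high. We call it the \emph{maximal
high chord} through $x$. If $x$ lies in no high chord, put
$\hat\rho(x)=\rho(x)$. In both cases,
\begin{equation}\label{eq:hat}
\hat\rho(x)\le\min\{|I(x,h)|,s_0\}^{\gamma-3}\qquad(0<h<\hat\rho(x)).
\end{equation}
Set $\hat p=\frac m{m-1}\hat\rho^{\,m-1}$. Both $\hat\rho$ and $\hat p$ depend on $e$.

A chord $I$ that is not high is \emph{rigid} if one of the following holds:
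\begin{enumerate}[label=(\alph*)]
\item $|I|\le\frac\eps{20}\inf_IR$;
\item $|I|\le\frac1{100}\inf_IR$, and $I$ contains a high chord longer than $|I|/2$.
\end{enumerate}
A chord that is neither high nor rigid is \emph{loose}.

Let $\Sigma=\{(x,h):0<h<\rho(x)\}$, with Lebesgue measure. To each
$(x,h)\in\Sigma$ we assign a \emph{carrier} $J=J(x,h,e)$:
\begin{itemize}
\item if $I(x,h)$ is high or rigid, then $J=I(x,h)$;
\item if $I(x,h)$ is loose, then $J$ is the maximal high chord through $x$
when there is one, and $J=\{x\}$ otherwise.
\end{itemize}
At each height, the carriers form a partition of every chord. By
Lemma \ref{lem:late}, their lengths are at most $L$. Let $Y=Y(x,h,e)$ be the
$e$-coordinate of the midpoint of $J$.

All these objects are Borel functions of $(x,h,e)$. Indeed, the distances from
$x$ to the ends of $I(x,h)$ are lower semicontinuous, and the remaining
conditions can be tested at countably many heights and base points.

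\subsection{The comparison of parallel carriers}

With primes denoting a second point of $\Sigma$, define
\[
\cD=\frac12\,\E\iint_{\Sigma\times\Sigma}(Y-Y')^2\,g\bigl(\diam(J\cup J')\bigr),
\qquad
\cP=\E\int_{\{(x,h)\in\Sigma:\ I(x,h)\text{ is loose}\}}\hat p(x).
\]

\begin{lemma}\label{lem:steiner}
If $p\in H^1$ at the given time, then $\cD<\infty$ and
\[
\E\int_\Sigma Y\,(v\cdot e)\le-\cD+\cP.
\]
\end{lemma}
\begin{proof}
Fix $e$ and write $\xi=x\cdot e$. Since $\nabla K$ is odd,
\[
\int_\Sigma Y\partial_eU
=-\frac12\iint_{\Sigma\times\Sigma}(Y-Y')(\xi-\xi')\,g(|x-x'|).
\]
The integral converges absolutely. Fix two heights and two parallel lines at
distance $\lambda>0$. Because $Y$ is constant on carriers, we may replace
$(\xi-\xi')g(|x-x'|)$ by its average over $J\times J'$. Let $d=Y-Y'$, and
assume $d>0$ without loss of generality. Unless both carriers are points,
$\xi-\xi'-d$ has an even probability density $q$ that is nonincreasing on
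$(0,\infty)$. The average equals
\[
\int_0^\infty u\,g\bigl(\sqrt{u^2+\lambda^2}\bigr)\bigl[q(u-d)-q(u+d)\bigr]\,du.
\]
The bracket is nonnegative, and it vanishes when
$\sqrt{u^2+\lambda^2}>\diam(J\cup J')$. Moreover,
$\int_0^\infty u[q(u-d)-q(u+d)]\,du=d$. The average is therefore at least
$d\,g(\diam(J\cup J'))$. The same bound is trivial for two points. Hence
\[
\E\int_\Sigma Y\partial_eU\le-\cD.
\]

On almost every line, $p$ is absolutely continuous. It takes the same value
at the two ends of a chord. Hence $\int_IY\partial_ep\,d\xi=0$ if $I$ is high
or rigid. Let $I$ be loose, of height $h$. On $I$, the function $\hat p$ is
obtained from $p$ by making it constant on each maximal high chord. So
$\hat p$ is absolutely continuous, its derivative is $\partial_ep$ outside
these chords, and it equals $\frac m{m-1}h^{m-1}$ at the ends of $I$. Thus
\[
-\int_IY\partial_ep\,d\xi=-\int_I\xi\,\partial_\xi\hat p\,d\xi
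=\int_I\Bigl(\hat p-\frac m{m-1}h^{m-1}\Bigr)d\xi\le\int_I\hat p\,d\xi.
\]
Sum over chords, integrate over lines and heights, and average over $e$.
\end{proof}

\begin{lemma}\label{lem:tension}
If $\delta$ is small enough, independently of $s_0$, then
\[
\int\rho\,\Theta\,dx\le C\cD.
\]
\end{lemma}
\begin{proof}
We first show that, for $(x,h)\in\Sigma$,
\begin{equation}\label{eq:rare}
\Prob\bigl(|J|>s/10\bigr)\le\frac1{10}\qquad\bigl(s\ge\eps R(x)/2\bigr).
\end{equation}
Write $R=R(x)$, and let $C_\eps$ depend only on $\gamma$ and $\eps$.
A carrier of type (a) has length at most $s/10$. By \eqref{eq:high-long},
\eqref{eq:long}, and Lemma \ref{lem:cells}(ii), the probability that $J$ is
high and longer than $s/10$ is at most
\[
C_\eps s^{-\gamma}\rho\bigl(B(x,2s/\eps)\bigr)\le C_\eps\delta.
\]
Suppose that $J$ is of type (b) and longer than $s/10$. It contains a high
chord $I$ with $|I|>\eps R/40$. The local scale is at most $1.01R$ on $J$, so
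Lemma \ref{lem:late} gives $|I|\le s_0$. Hence $\rho>(\eps R/40)^{\gamma-3}$
on $I$. A part of $I$ of length at least $\eps R/80$ lies at distance between
$\eps R/160$ and $R$ from $x$. By \eqref{eq:polar}, this event has probability
at most $C_\eps R^{-\gamma}\rho(B(x,R))\le C_\eps\delta$. This proves
\eqref{eq:rare} for small $\delta$.

Now take $(x,h),(x',h')\in\Sigma$ with $s=|x-x'|\ge\eps R(x)$. Then
$R(x')\le2s/\eps$, so \eqref{eq:rare} applies at both points. The event
$|(x-x')\cdot e|\ge s/2$ has probability $1/2$. With probability at least
$3/10$, it occurs while both carriers have length at most $s/10$. In that case
\[
|Y-Y'|\ge\frac{2s}5,\qquad \diam(J\cup J')\le\min\{2s,s+2L\}.
\]
The integrand of $\cD$ is then at least $cs^2g(s)$. Integrate over all such pairs.
\end{proof}

This completes the choice of $\delta$.

\subsection{Estimates for the remainders}

In this subsection, sums over $i$ run over the cells that have a core point.
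For such a cell, put
\[
\Sigma_i=\{(x,h)\in\Sigma:x\in C_i\},\qquad
\Sigma_i'=\{(x,h)\in\Sigma:J\subset B_i'\}\subset\Sigma_i,\qquad
N_i=|\Sigma_i\setminus\Sigma_i'|.
\]
The set $\Sigma_i'$ and the number $N_i$ depend on $e$.

\begin{lemma}\label{lem:variance}
We have
\[
\sum_ir_i^{\gamma-1}\,\E N_i
+\sum_ir_i^{\gamma-3}\,\E\int_{\Sigma_i'}(Y-y_i\cdot e)^2\le C\cD.
\]
\end{lemma}
\begin{proof}
Let $(x,h)\in\Sigma_i$. If $x$ is exposed, then $r_i^{\gamma-1}\le C\Theta(x)$
by \eqref{eq:exposed}. If $x$ is a core point and $J\not\subset B_i'$, then
$|J|>r_i/20$. Since $R(x)=r_i$, such a carrier is high. By
\eqref{eq:high-long}, \eqref{eq:long}, and \eqref{eq:shells}, this happens
with probability at most $Cr_i^{1-\gamma}\Theta(x)$. Therefore
\[
r_i^{\gamma-1}\,\E N_i\le C\int_{C_i}\rho\,\Theta,
\]
and Lemma \ref{lem:tension} bounds the first sum.

Put $M_i=|\Sigma_i|=\delta r_i^\gamma$. The set $\Sigma_i'$ is a union of
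whole carriers, and $y_i$ is the barycenter of $C_i$. Hence
\[
\Bigl|\int_{\Sigma_i'}(Y-y_i\cdot e)\Bigr|
=\Bigl|\int_{\Sigma_i'}(x-y_i)\cdot e\Bigr|
=\Bigl|\int_{\Sigma_i\setminus\Sigma_i'}(x-y_i)\cdot e\Bigr|\le r_iN_i.
\]
If $N_i\le M_i/2$, separating the mean from the variance gives
\[
\int_{\Sigma_i'}(Y-y_i\cdot e)^2
\le\frac1{M_i}\iint_{\Sigma_i'\times\Sigma_i'}(Y-Y')^2+2r_i^2N_i.
\]
If $N_i>M_i/2$, the same inequality follows from $|Y-y_i\cdot e|\le r_i$.
On $\Sigma_i'\times\Sigma_i'$ we have $g(\diam(J\cup J'))\ge cr_i^{-3}$, and
these sets are disjoint for different $i$. Multiply by $r_i^{\gamma-3}$, sum
over $i$, and average over $e$.
\end{proof}

\begin{lemma}\label{lem:error}
We have
\[
\E\int_\Sigma\mu^{\theta_0}(Y-e\cdot\nabla H)^2\le C\cD.
\]
\end{lemma}
\begin{proof}
On $\Sigma_i'$ we have $\nabla H=y_i$. At a core point of $C_i$,
$\mu\le r_i^{\gamma-1}$, so \eqref{eq:harnack} gives
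$\mu^{\theta_0}\le Cr_i^{\gamma-3}$ on $B_i'$. Lemma \ref{lem:variance}
therefore bounds the contribution of the sets $\Sigma_i'$.

At the other points of $\Sigma$, use $\mu^{\theta_0}\le\sigma^{\gamma-3}$ and
$|Y-e\cdot\nabla H|\le|J|+R$, which follows from \eqref{eq:gradH}. The
integrand is at most
\[
4\sigma^{\gamma-1}+4|J|^{\gamma-1}\mathbf1_{\{|J|>\sigma\}}.
\]
At exposed points the first term is at most $C\Theta$. At core points it
equals $4r_i^{\gamma-1}$, and it is integrated only over
$\Sigma_i\setminus\Sigma_i'$. Its total is at most $C\cD$ by
Lemmas \ref{lem:tension} and \ref{lem:variance}.

A carrier with $|J|>\sigma\ge R$ is high. Divide into the cases
$s\le|J|<2s$, $s\in2^{\mathbb Z}$. By \eqref{eq:high-long}, \eqref{eq:long},
and \eqref{eq:shells}, the expectation of the second term is at most
\[
C\sum_{R/2<s\le1}s^{\gamma-1}s^{-\gamma}\rho(A(x,s))\le C\Theta(x).
\]
Lemma \ref{lem:tension} finishes the proof.
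\end{proof}

\begin{lemma}\label{lem:pressure}
We have $\cP\le Cs_0^\kappa\cD$.
\end{lemma}
\begin{proof}
Put $\hat s=\hat\rho^{1/(\gamma-3)}$. By \eqref{eq:hat}, $\hat s\le s_0$ and
$h_s(x,e)\ge s^{\gamma-3}$ for $0<s\le\hat s$. By \eqref{eq:exponents},
\begin{equation}\label{eq:phat}
\hat p=\frac m{m-1}\hat s^{\,\kappa+\gamma-1}
=\frac m{m-1}\hat\rho\,\hat s^{\,\kappa+2}.
\end{equation}
We divide the integral defining $\cP$ into four parts.

First suppose $\hat s>R(x)$. A dyadic decomposition in $\hat s$, with
\eqref{eq:long} and \eqref{eq:shells}, gives
\[
\E\bigl[\hat p\,\mathbf1_{\{\hat s>R\}}\bigr]
\le C\sum_{R/2<s\le s_0}s^{\kappa-1}\rho(A(x,s))\le Cs_0^\kappa\Theta(x).
\]
This part contributes at most $Cs_0^\kappa\int\rho\,\Theta$. In the other
three parts $\hat s\le R$, so \eqref{eq:phat} gives
\begin{equation}\label{eq:phat-two}
\hat p\le Cs_0^\kappa\min\{R^{\gamma-1},\rho R^2\}.
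\end{equation}

Second, suppose that $x$ is exposed. By \eqref{eq:phat-two} and
\eqref{eq:exposed}, this part also contributes at most
$Cs_0^\kappa\int\rho\,\Theta$.

Third, suppose that $x$ is a core point of $C_i$ and $|I(x,h)|\ge r_i/200$.
Then $h\le h_{r_i/200}(x,e)$, and \eqref{eq:long} and \eqref{eq:shells} give
\[
\E\,h_{r_i/200}(x,\cdot)\le Cr_i^{-2}\Theta(x).
\]
The second bound in \eqref{eq:phat-two} again yields
$Cs_0^\kappa\int\rho\,\Theta$.

Finally, let $I$ be a loose chord of height $h$ that contains a core point of
$C_i$ and has length less than $r_i/200$. Then $I\subset B_i'$, so
$I\times\{h\}\subset\Sigma_i'$ and $R\ge r_i$ on $I$. Since (a) and (b) both
fail, $|I|>\eps r_i/20$, and each carrier $J\subset I$ at height $h$ has
length at most $|I|/2$. Therefore
\[
\int_I(Y-y_i\cdot e)^2d\xi
=\int_I(\xi-y_i\cdot e)^2d\xi-\sum_{J\subset I}\frac{|J|^3}{12}
\ge\frac{|I|^3}{16}\ge cr_i^2|I|.
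\]
By \eqref{eq:phat-two}, the fourth part is at most
\[
Cs_0^\kappa\sum_ir_i^{\gamma-3}\,\E\int_{\Sigma_i'}(Y-y_i\cdot e)^2.
\]
Lemmas \ref{lem:tension} and \ref{lem:variance} bound all four parts by
$Cs_0^\kappa\cD$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:virial}]
Fix $s_0$ so small that $\cP\le\cD/2$ in Lemma \ref{lem:pressure}, and take
$T$ from Lemma \ref{lem:late}. Since $\E[e\otimes e]=\frac13\mathrm{Id}$,
Lemmas \ref{lem:envelope}, \ref{lem:steiner}, and \ref{lem:error} give, for
almost every $t\ge T$,
\[
\begin{aligned}
\frac d{dt}\cF
&=3\,\E\int_\Sigma Y(v\cdot e)+3\,\E\int_\Sigma(e\cdot\nabla H-Y)(v\cdot e)\\
&\le-\frac32\cD+C\cD^{1/2}\Bigl(\int\mu^{-\theta_0}\rho|v|^2\Bigr)^{1/2}
\le-\cD+C\int\mu^{-\theta_0}\rho|v|^2.
\end{aligned}
\]
If $R(x)\ge1$, a cell of mass at least $\delta$ lies in $B(x,3L)$, so
$\mu(x)\ge c$. Choose $\mu_1$ smaller than this constant. On
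$\{\mu\le\mu_1\}$ we then have $\eps R\le1$, and hence $\Theta\ge c\nu$.
Lemma \ref{lem:tension} completes the proof.
\end{proof}

\section{A weighted energy estimate}\label{sec:energy}

The weight $\mu^{-\theta_0}$ in Proposition \ref{prop:virial} is unbounded.
We now construct an energy whose dissipation dominates it.

\subsection{The weighted energy}

Let $K(1)$ denote the value of $K$ on the unit sphere, and split
\[
K_0=(K-K(1))_+,\qquad K_1=K-K_0,\qquad U_j=K_j*\rho.
\]
The kernel $K_0$ is supported in the closed unit ball, and
$|\nabla U_1|\le C\nu$. Take a smooth function $0\le\chi\le1$, equal to one
on $[0,1]$ and to zero on $[2,\infty)$. For $\mu_0>0$, put
\[
\Omega(s)=s^{-\theta}\chi(s/\mu_0),\qquad
\omega=\Omega(\mu)+\mu_0^{-\theta},\qquad
w=\frac{\rho^m}{m-1}-\frac12\rho U_0.
\]
Then
\begin{equation}\label{eq:omega}
\omega\ge\max\{\mu^{-\theta},\mu_0^{-\theta}\},\qquad
|\Omega'(s)|\le Cs^{-1-\theta}\mathbf1_{\{s\le2\mu_0\}}.
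\end{equation}
Define
\[
\cG=\mu_0^{-\theta}E+\int\Omega(\mu)\,w\,dx.
\]
This is finite at each time, since $\mu$ has a positive minimum on the
compact support of $\rho$.

\begin{proposition}\label{prop:energy}
Let $\beta=\min\{2a,1-2a-\theta\}>0$. For every sufficiently small $\mu_0$,
the function $\cG$ is bounded below and locally absolutely continuous on
$[1,\infty)$, and
\[
\frac d{dt}\cG\le-\frac12\int\omega\rho|v|^2\,dx
+C\mu_0^\beta\int_{\{\mu\le\mu_1\}}\rho\nu\,dx
\]
almost everywhere. The constant $C$ is independent of $\mu_0$.
\end{proposition}

\subsection{A local bound for the pressure}

Partition $\R^3$ into unit cubes $Q$. If $z$ is the center of $Q$, write
$Q^*=B(z,4)$ and
\[
\mu_Q=\mu(z),\qquad M_Q=\rho(Q^*),\qquad D_Q=\int_{Q^*}\rho|v|^2,\qquad
\nu_Q=\int_{|y-z|\ge6}\eta(y-z)\rho(y)\,dy.
\]
Because $\eta=1$ on $B(0,10)$, we have $M_Q,\nu_Q\le\mu_Q$ and
\begin{equation}\label{eq:cube}
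\mu(x)\asymp\mu_Q,\qquad|\nabla\mu(x)|\le C\nu_Q,\qquad\nu_Q\le C\nu(x)
\qquad(x\in Q^*).
\end{equation}
Define
\[
V(x)=\int_{B(x,1)}\frac{\rho(y)}{|x-y|}\,dy,\qquad
S_Q=\int_Q\rho\,(p+V)^2\,dx.
\]

\begin{lemma}\label{lem:local}
If $\mu_Q\le1$ and $p\in H^1$, then
\[
S_Q\le C\mu_Q^{2a}D_Q+CM_Q\,\mu_Q^{2-2a}.
\]
\end{lemma}
\begin{proof}
Put $\ell=\mu_Q^a$. The definition of $a$ gives
\begin{equation}\label{eq:jeans}
(\mu_Q\ell^{-3})^{m-1}=\mu_Q\ell^{-1},\qquad
\bigl(\mu_Q\ell^{\frac{4m-4}{2m-1}}\bigr)^{\frac{2m-1}{2m-3}}=\mu_Q^3\ell^{-4}.
\end{equation}
Let $f=\rho^{m-1/2}$, $\Gamma=|\nabla K|*\rho$, and
$X(r)=\int_{B(z,r)}|\nabla f|^2<\infty$. Since $|\nabla f|^2$ is a constant
multiple of $\rho|\nabla p|^2$, and $|\nabla p|\le|v|+\Gamma$,
\begin{equation}\label{eq:X}
X(r)\le CD_Q+CM_Q\sup_{B(z,r)}\Gamma^2\qquad(r\le3).
\end{equation}

Let $B\subset Q^*$ be a ball of radius $b$ or a cube of side $b$. On at least
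half of $B$, $f\le C(\rho(B)b^{-3})^{m-1/2}$. The Sobolev--Poincar\'e
inequality therefore gives
\begin{equation}\label{eq:SP}
\|f\|_{L^6(B)}\le C\|\nabla f\|_{L^2(B)}+Cb^{1/2}\bigl(\rho(B)b^{-3}\bigr)^{m-1/2}.
\end{equation}
Take $2\le r<r'\le3$, $x\in B(z,r)$, and $b=\ell(r'-r)$. Split $\Gamma(x)$ at
distance $b$. On the inner part use H\"older's inequality with exponent
$6m-3>3$, followed by \eqref{eq:SP}. This gives
\[
\Gamma(x)\le C\mu_Qb^{-2}+Cb^{\frac{2m-2}{2m-1}}\|\rho\|_{L^{6m-3}(B(x,b))}
\le C\mu_Qb^{-2}+Cb^{\frac{2m-2}{2m-1}}X(r')^{\frac1{2m-1}}.
\]
By Young's inequality and \eqref{eq:jeans}, for every $\tau>0$,
\begin{equation}\label{eq:Gamma}
\mu_Q\sup_{B(z,r)}\Gamma^2\le\tau X(r')+C_\tau\mu_Q^3\ell^{-4}(r'-r)^{-4}.
\end{equation}
Insert this in \eqref{eq:X}, using $M_Q\le\mu_Q$ and a small $\tau$. The
iteration lemma \cite[Lemma 6.1]{Giusti} yields
\[
X(5/2)\le CD_Q+C\mu_Q^3\ell^{-4}.
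\]
Now multiply \eqref{eq:Gamma}, with $r=2$ and $r'=5/2$, by $M_Q/\mu_Q$, and
use \eqref{eq:X} once more:
\begin{equation}\label{eq:second-pass}
X(2)+M_Q\sup_{B(z,2)}\Gamma^2\le CD_Q+CM_Q\,\mu_Q^2\ell^{-4}.
\end{equation}

Splitting $V$ at distance $\ell$ gives $V\le\mu_Q\ell^{-1}+C\ell\,\Gamma$ on
$Q$. Next divide $Q$ into equal cubes of side comparable to $\ell$. On each,
apply H\"older's inequality and \eqref{eq:SP}, and then sum:
\[
\int_Q\rho p^2\le C\int_Qf^2\le C\ell^2X(2)+CM_Q(\mu_Q\ell^{-3})^{2m-2}.
\]
Combining these two bounds with \eqref{eq:jeans} and \eqref{eq:second-pass}
gives $S_Q\le C\ell^2D_Q+CM_Q\mu_Q^2\ell^{-2}$.
\end{proof}

\subsection{The derivative and the lower bound}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Call $Q$ \emph{light} if $\mu\le2\mu_0$ somewhere in $Q^*$. Then
$\mu\le C\mu_0$ throughout $Q^*$. Take $\mu_0$ so small that this last bound
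is at most $\min\{1,\mu_1\}$. All sums below run over light cubes.

The function $\Omega(\mu)$ is locally Lipschitz in space and time, and
$\partial_t\mu=-\nabla\cdot(\eta*(\rho v))$. Differentiate $\cG$ by means of
\eqref{eq:chain} and the continuity equation. Since
$\nabla p-\nabla U_0=-v+\nabla U_1$, the result is
\begin{equation}\label{eq:Gprime}
\frac d{dt}\cG=-\int\omega\rho|v|^2+\int\rho v\cdot(Z_0+Z_1+Z_2),
\end{equation}
where
\[
\begin{aligned}
Z_0&=\Omega(\mu)\nabla U_1,\qquad\qquad Z_2=\nabla\eta*\bigl(\Omega'(\mu)w\bigr),\\
Z_1(x)&=\Bigl(p-\frac12U_0\Bigr)\nabla[\Omega(\mu)]
+\frac12\int\bigl[\Omega(\mu(x))-\Omega(\mu(y))\bigr]\nabla K_0(x-y)\rho(y)\,dy.
\end{aligned}
\]
We estimate $\int\rho|Z_j|^2/\omega$ for $j=0,1,2$.

From $|\nabla U_1|\le C\nu$ and $\nu\le\mu$,
\begin{equation}\label{eq:Z0}
\int\frac{\rho|Z_0|^2}\omega\le C\mu_0^{1-\theta}\int_{\{\mu\le\mu_1\}}\rho\nu.
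\end{equation}

The field $Z_1$ vanishes outside the light cubes. On a light cube,
\eqref{eq:omega} and \eqref{eq:cube} give
$|Z_1|\le C\mu_Q^{-1-\theta}\nu_Q(p+V)$. Since $\nu_Q\le\mu_Q$,
\begin{equation}\label{eq:Z1}
\int\frac{\rho|Z_1|^2}\omega\le C\sum_Q\mu_Q^{-1-\theta}\nu_QS_Q.
\end{equation}

For $Z_2$, put $\eta_Q(x)=\eta(x-z)\mathbf1_{\{|x-z|\ge6\}}$, where $z$ is the
center of $Q$. For $y\in Q$ we have $|\nabla\eta(x-y)|\le C\eta_Q(x)$. Also
$\int_Q|w|\le C(M_QS_Q)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
|Z_2(x)|^2\le C\Bigl(\sum_Q\eta_Q(x)\mu_Q^{-1-\theta}M_Q\Bigr)
\Bigl(\sum_Q\eta_Q(x)\mu_Q^{-1-\theta}S_Q\Bigr).
\]
Using $M_Q\le\mu_Q$, \eqref{eq:harnack}, and $\theta<1$, we bound the first
factor by
\[
\sum_Q\eta_Q(x)\mu_Q^{-\theta}
\le C\mu(x)^{-\theta}\sum_Q\eta_Q(x)^{1-\theta}\le C\omega(x).
\]
Since $\int\rho\,\eta_Q=\nu_Q$, the bound \eqref{eq:Z1} also holds for $Z_2$.

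Lemma \ref{lem:local} and \eqref{eq:cube} give
\[
\begin{aligned}
\mu_Q^{-1-\theta}\nu_QS_Q
&\le C\mu_Q^{2a}\mu_Q^{-\theta}D_Q+C\mu_Q^{1-2a-\theta}\nu_QM_Q\\
&\le C\mu_0^\beta\int_{Q^*}\bigl(\omega\rho|v|^2+\rho\nu\bigr).
\end{aligned}
\]
The balls $Q^*$ have bounded overlap. Adding these estimates and
\eqref{eq:Z0}, we obtain
\[
\int\frac{\rho|Z_0+Z_1+Z_2|^2}\omega
\le C\mu_0^\beta\Bigl(\int\omega\rho|v|^2+\int_{\{\mu\le\mu_1\}}\rho\nu\Bigr).
\]
Young's inequality in \eqref{eq:Gprime} now proves the differential
inequality, provided $C\mu_0^\beta\le1/4$.

It remains to bound $\cG$ from below. On a light cube, put $\ell=\mu_Q^a$ and
split $U_0$ at distance $\ell$. For every $\tau>0$,
\[
\int_Q\rho U_0\le M_Q\mu_Q\ell^{-1}+C\ell^2\int_{Q^*}\rho^2
\le\tau\int_{Q^*}\rho^m+C_\tau M_Q\mu_Q^{1-a}.
\]
The second inequality uses Young's inequality and
$\ell^{2(m-1)/(m-2)}=\mu_Q^{1-a}$. Multiply by $\mu_Q^{-\theta}$ and sum.
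Since $1-a-\theta>0$, a small choice of $\tau$ gives
\[
\frac12\int\Omega(\mu)\rho U_0\le\int\omega\frac{\rho^m}{m-1}+CM.
\]
Therefore $\cG\ge-CM-\frac12\mu_0^{-\theta}M\sup\rho$.
\end{proof}

\section{Confinement and convergence}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:confine}]
By \eqref{eq:omega} and $\theta>\theta_0$, we have
$\mu^{-\theta_0}\le\mu_0^{\theta-\theta_0}\omega$. Adding
Propositions \ref{prop:virial} and \ref{prop:energy} gives, for almost every
$t\ge T$,
\[
\frac d{dt}(\cF+\cG)
\le-\Bigl(\frac12-C\mu_0^{\theta-\theta_0}\Bigr)\int\omega\rho|v|^2
-\bigl(c-C\mu_0^\beta\bigr)\int_{\{\mu\le\mu_1\}}\rho\nu.
\]
The constants $c,C,\mu_1,T$ do not depend on $\mu_0$. Fix $\mu_0$ so small that
both coefficients in parentheses are positive. Then $\cF+\cG$ is nonincreasing
on $[T,\infty)$, and \eqref{eq:F-lower} yields
\[
\frac12\int|x|^2\rho(x,t)\,dx\le\cF(\rho(T))+\cG(T)-\inf_{t'\ge T}\cG(t')<\infty
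\qquad(t\ge T).
\]
On $[0,T]$ the support is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converge}]
Let $t_n\to\infty$. By Lemma \ref{lem:limits}, a subsequence of
$\rho(\cdot,t_n)$ converges locally uniformly to a function $\bar\rho$ that is
zero or a steady state. By Theorem \ref{thm:confine}, the convergence holds in
$L^1$ with weight $1+|x|$. Thus $\bar\rho$ is a steady state with the same mass
and center of mass as $\rho_0$. Steady states of equal mass are translates of
each other, so there is exactly one such state, namely $\rho_\infty$. Since the
sequence was arbitrary, $\rho(\cdot,t)\to\rho_\infty$ in $L^1$. The uniform
H\"older bound upgrades this to convergence in $L^\infty$, and interpolation
gives the remaining exponents.
\end{proof}

\end{document}
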